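\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spf}{Sf}
\DeclareMathOperator{\ch}{ch}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\{D_{x}\}}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title{Minimal spectral multiplicity in odd K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the least eigenvalue multiplicity with which a class in
  $K^{1}(X)$ can be represented by self-adjoint operators with compact
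  resolvent.  For zero spectral flow it is exactly one more than the
  least rank of $g-I$ among unitary representatives $g$.  We deduce
  the optimal bound $\lfloor\sqrt{\dim X+1}\rfloor$ for all classes,
  and the value $2$ for every non-zero class on an odd sphere of
  dimension at least three.  The latter corrects a theorem of Douglas
  and Kaminker.  For zero spectral flow and sufficiently divisible
  multiples of a class, the minimal multiplicity is the Schwarz genus
  of the Chern character.  Neither of these two restrictions can be
  removed.
\end{abstract}
\maketitle

\section{Introduction}

Atiyah and Singer proved in \cite{AS} that odd K-theory is classified
by a space of self-adjoint Fredholm operators.  The simplest invariant
of a family of such operators, its spectral flow, counts the
eigenvalues which cross a given level.  When the spectral flow is
zero, a family can be non-trivial only if its eigenvalues collide.  It
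is natural to ask how many of them must collide at once.

This problem was raised by Douglas and Kaminker, \cite{DK}.  They
showed that every class has a representative of bounded multiplicity,
and their argument gives the bound $\lfloor (d+1)/2\rfloor$ over a
complex of dimension $d\geq1$, \cite[Theorem 5.5, Proposition
5.7]{DK}.  They also stated, with a sketch of proof, that a family of
multiplicity at most $2$ over $S^{2m+1}$, $m\geq2$, is rationally
trivial, \cite[Theorem 6.4]{DK}.  They proposed an extension of that
statement, and asked how the minimal multiplicity depends on the
topological invariants of the class.  Their sequel, \cite{DK2},
concerns families over $3$-manifolds, as does the work of Gomi and
Tauber on unitary matrices, \cite{GT}.

More is known about the multiplicity of the single eigenvalue $0$.
M\"uller, \cite{Muller}, proved that a non-zero product of $p$ odd
Chern classes forces a kernel of dimension at least $p$.  Horie,
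\cite{Horie}, using ideas of Cibotaru, \cite{Cibotaru}, identified the
product of the first $p$ of them as the primary obstruction to
removing such kernels.  These results give no upper bound for the rest
of the spectrum, and Horie's class vanishes whenever the spectral flow
does.  Our goal is to control the whole spectrum.  We first fix some
notation.

Throughout, $X$ is a connected finite complex, taken to be simplicial
when convenient.  As in \cite{DK}, a \emph{family} $\dx$, $x\in X$,
consists of self-adjoint operators on a separable Hilbert space $\h$,
with compact resolvent and with spectrum unbounded in both directions.
We require $f(D_{x})$ to be norm continuous in $x$ for each continuous
function $f$ with finite limits at $\pm\infty$.  The group $K^{1}(X)$
consists of the homotopy classes of maps into
$U_{\infty}=\bigcup U_{N}$, or equivalently into the unitaries which
differ from $I$ by a compact operator.  Under the equivalence of
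\cite{AS}, the class of a family is that of
\begin{equation}\label{class}
  u_{x}=\exp\bigl(2\pi i\,\phi(D_{x})\bigr),\qquad
  \phi(\lambda)=\min\{1,\max\{0,\lambda\}\}.
\end{equation}
If $g:X\to U_{N}$ represents $\alpha\in K^{1}(X)$, then the spectral
flow $\spf(\alpha)\in H^{1}(X,\Z)$ is the class of $\det g$.

\begin{definition}
  Let $\alpha\in K^{1}(X)$.
  \begin{itemize}
  \item[i)] The minimal multiplicity $\M(\alpha)$ is the least $n$
    such that $\alpha$ is represented by a family in which every
    eigenvalue of every operator has multiplicity at most $n$.
  \item[ii)] The rank $r(\alpha)$ is the least $r$ such that $\alpha$
    is represented by a map into
    $R_{r}=\{g\in U_{N}\ |\ \rank(g-I)\leq r\}$, for some $N$.
  \item[iii)] The genus $\gamma(\alpha)$ is the least number of open
    sets covering $X$ on each of which a representing map
    $X\to U_{\infty}$ is null-homotopic.  The rational genus
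    $\gamma_{\Q}(\alpha)$ is the least number of open sets covering
    $X$ on each of which $\ch(\alpha)$ is zero in rational cohomology.
  \end{itemize}
\end{definition}

The sets $R_{r}$ form the filtration studied by Miller, \cite{Miller}.
The genus is that of Schwarz, \cite{Schwarz}, and is one more than the
Lusternik--Schnirelmann category of the representing map.

Our basic result, Theorem \ref{main}, is that
\begin{equation*}
  \M(\alpha)=r(\alpha)+1\qquad\text{if }\spf(\alpha)=0,
\end{equation*}
the minimum being attained by Dirac operators on the circle.  For an
arbitrary class, $\M(\alpha)$ is $r(\alpha)$ or $r(\alpha)+1$.  In
Theorem \ref{dimension} we replace the linear bound of \cite{DK} by
\begin{equation*}
  \M(\alpha)\leq\lfloor\sqrt{\dim X+1}\rfloor ,
\end{equation*}
which is sharp in every dimension.  In Section \ref{sec:spheres} we
show that $\M(\alpha)=2$ for every non-zero class on $S^{2m+1}$,
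$m\geq1$.  Thus \cite[Theorem 6.4]{DK} is false as stated, and we give
a counterexample to its proposed extension as well.

The simplest answer to the question of Douglas and Kaminker would be
that $\M(\alpha)$ is the genus.  We prove this up to multiples in
Theorem \ref{rational}:
\begin{equation*}
  \min_{k\geq1}\M(k\alpha)=\gamma_{\Q}(\alpha)
  \qquad\text{if }\spf(\alpha)=0.
\end{equation*}
Over a formal space, such as a torus or a compact K\"ahler manifold,
this number is read off from the cup products of the components of
$\ch(\alpha)$.  Both restrictions are needed.  Classes of genus $2$
with zero spectral flow can have arbitrarily large minimal
multiplicity (Theorem \ref{gap}).  For non-zero spectral flow, no
algorithm decides between the values $r(\alpha)$ and $r(\alpha)+1$,
even when $\dim X\leq5$ and $r(\alpha)=1$ (Theorem \ref{squares}).

\section{The rank of a class}

In this section we pass back and forth between families of operators
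and maps into $R_{r}$.  Note that $R_{r}$ is path connected, that
$R_{r}R_{s}\subseteq R_{r+s}$, and that pulling back a class does not
increase its rank.

\begin{prop}\label{transplant}
  Let $u_{x}$ be a norm continuous family of unitaries on a Hilbert
  space $\h_{1}$, with $u_{x}-I$ of finite rank.  Let
  $T_{x}:\h_{1}\to\h_{2}$ be bounded operators, isometric on the range
  of $u_{x}-I$.  Suppose that $T_{x}f(u_{x})$ is norm continuous in
  $x$ for each $f\in C(S^{1})$ with $f(1)=0$.  Then
  \begin{equation*}
    v_{x}=I+T_{x}(u_{x}-I)T_{x}^{*}
  \end{equation*}
  is a norm continuous family of unitaries,
  $\rank(v_{x}-I)=\rank(u_{x}-I)$, and $[v]=[u]$ in $K^{1}(X)$.
\end{prop}
\begin{proof}
  Let $W_{x}$ be the range of $u_{x}-I$.  The operator $v_{x}$ is a
  copy of $u_{x}|_{W_{x}}$ on $T_{x}W_{x}$ and is the identity on the
  orthogonal complement.  Write $z-1=f_{1}(z)f_{2}(z)$ with
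  $f_{2}(z)=|z-1|^{1/2}$.  Both factors are continuous and vanish at
  $1$, so $v_{x}-I=(T_{x}f_{1}(u_{x}))(T_{x}f_{2}(u_{x}))^{*}$ is
  continuous.  The same reasoning applies to the operators
  $\xi\mapsto((\cos s)\xi,(\sin s)T_{x}\xi)$ from $\h_{1}$ to
  $\h_{1}\oplus\h_{2}$, for $0\leq s\leq\pi/2$.  This gives a homotopy
  from $u\oplus I$ to $I\oplus v$.
\end{proof}

\begin{prop}\label{window}
  Let $\dx$ represent $\alpha$ and let $a<b$ be continuous real
  functions on $X$.  If each $D_{x}$ has at most $r$ eigenvalues,
  counted with multiplicity, in the open interval $(a(x),b(x))$, then
  $r(\alpha)\leq r$.
\end{prop}
\begin{proof}
  The family $(D_{x}-a(x))/(b(x)-a(x))$ is homotopic to $\dx$, by
  moving $(a,b)$ linearly to $(0,1)$.  So we may assume $a=0$ and
  $b=1$.  For the unitary \eqref{class}, the range of $u_{x}-I$ is the
  spectral subspace of $D_{x}$ for $(0,1)$, and has dimension at most
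  $r$.

  Choose a finite open cover $\{V_{j}\}$ and numbers $c_{j}>1$ such
  that, over $V_{j}$, the points $\pm c_{j}$ are not in the spectrum
  and the spectral subspaces for $(-c_{j},c_{j})$ form a trivial
  vector bundle.  Trivializations give norm continuous partial
  isometries $T_{j}(x):\h\to\C^{N_{j}}$ with these initial spaces.
  Take real functions $\psi_{j}$ supported in $V_{j}$ with
  $\sum\psi_{j}^{2}=1$.  Then
  $T_{x}=(\psi_{j}(x)T_{j}(x))_{j}:\h\to\bigoplus\C^{N_{j}}$ is norm
  continuous and is isometric on the range of $u_{x}-I$.  Now apply
  Proposition \ref{transplant}.
\end{proof}

In the other direction we use the operators attributed to Mickelsson
in \cite[Section 5]{DK}.  For $g\in U_{N}$, let
\begin{equation*}
  \partial_{g}=\frac{1}{2\pi i}\frac{d}{dt}
  \quad\text{on }L^{2}([0,1],\C^{N}),\qquad \xi(1)=g\,\xi(0).
\end{equation*}
This is the Dirac operator on the circle twisted by a flat bundle with
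holonomy $g$.  Its eigenfunctions are $e^{2\pi i\lambda t}v$ with
$gv=e^{2\pi i\lambda}v$.  Hence the multiplicity of $\lambda$ for
$\partial_{g}$ equals that of $e^{2\pi i\lambda}$ for $g$.  The next
fact is known, but we include a proof because our counterexamples rest
on it.

\begin{prop}\label{circle}
  If $g:X\to U_{N}$ is continuous, then $\{\partial_{g_{x}}\}$ is a
  family, and its class is $[g]$.
\end{prop}
\begin{proof}
  For $g$ near $g_{0}$ write $gg_{0}^{-1}=e^{2\pi iA}$, with $A$ small
  and self-adjoint.  Multiplication by $e^{2\pi itA}$ is norm
  continuous in $A$ and conjugates $\partial_{g_{0}}+A$ to
  $\partial_{g}$.  Norm continuous bounded perturbations of a fixed
  self-adjoint operator are continuous in the required sense,
  \cite[Section 2]{Lesch}.  So we have a family.

  Define an isometry $T_{x}:\C^{N}\to L^{2}([0,1],\C^{N})$ by
  $T_{x}v=e^{2\pi i\lambda t}v$ when $g_{x}v=e^{2\pi i\lambda}v$ and
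  $0\leq\lambda<1$.  Then $(T_{x}f(g_{x})v)(t)=F_{t}(g_{x})v$, where
  \begin{equation*}
    F_{t}(e^{2\pi i\lambda})=e^{2\pi i\lambda t}f(e^{2\pi i\lambda}),
    \qquad 0\leq\lambda<1.
  \end{equation*}
  If $f(1)=0$, then $F$ is continuous on $[0,1]\times S^{1}$, so
  $T_{x}f(g_{x})$ is norm continuous.  Finally
  $\exp(2\pi i\phi(\partial_{g_{x}}))=I+T_{x}(g_{x}-I)T_{x}^{*}$, and
  Proposition \ref{transplant} applies.
\end{proof}

\begin{cor}\label{kernel}
  The rank $r(\alpha)$ is the least value of $\max_{x}\dim\ker D_{x}$
  among the families representing $\alpha$.
\end{cor}
\begin{proof}
  If $g:X\to R_{r}$ represents $\alpha$, so does
  $\{\partial_{-g_{x}}\}$, and its kernels have dimension
  $\dim\ker(g_{x}+I)\leq r$.  Conversely, suppose
  $\dim\ker D_{x}\leq r$ for all $x$.  By continuity of the
  eigenvalues and compactness, there is an $\varepsilon>0$ such that
  each $D_{x}$ has at most $r$ eigenvalues in
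  $(-\varepsilon,\varepsilon)$.  Now use Proposition \ref{window}.
\end{proof}

\section{Minimal multiplicity and spectral flow}

A perturbation of rank $r$ changes multiplicities by at most $r$.  We
need a slight refinement of this familiar fact.  Regard
$U_{1}\subseteq U_{N}$ as acting on the first basis vector $e_{1}$.

\begin{prop}\label{upper}
  If $\alpha$ is represented by a map $g$ into the set of products
  $R_{r}U_{1}\subseteq U_{N}$, then $\M(\alpha)\leq r+1$.
\end{prop}
\begin{proof}
  Let $h\in U_{N}$ permute the basis vectors cyclically.  Its
  eigenvectors are multiples of $(1,\zeta,\ldots,\zeta^{N-1})$, with
  $\zeta^{N}=1$, so none is orthogonal to $e_{1}$.  Fix $x$ and write
  $g_{x}=ab$ with $a\in R_{r}$ and $b\in U_{1}$.  Then $g_{x}$ is the
  identity on $W=\ker(a-I)\cap e_{1}^{\perp}$, which has codimension
  at most $r+1$.  An eigenvector of $hg_{x}$ in $W$ would be an
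  eigenvector of $h$ orthogonal to $e_{1}$.  So each eigenspace of
  $hg_{x}$ meets $W$ trivially, and has dimension at most $r+1$.
  Since $U_{N}$ is connected, $\{\partial_{hg_{x}}\}$ represents
  $\alpha$.
\end{proof}

For the lower bound we use \cite[Theorem 3.6]{DK}: a family with zero
spectral flow has a \emph{spectral exhaustion}.  This is a sequence of
continuous functions $\mu_{j}:X\to\R$, $j\in\Z$, with
$\mu_{j}\leq\mu_{j+1}$, which lists the eigenvalues of each $D_{x}$
with their multiplicities.

If $\alpha=[g]$, let $\alpha_{0}$ be the class of $g(\det g)^{-1}$,
where $\det g$ is viewed in $U_{1}$.  Then $\spf(\alpha_{0})=0$, and
$\alpha_{0}=\alpha$ if $\spf(\alpha)=0$.

\begin{thm}\label{main}
  Let $\alpha\in K^{1}(X)$.
  \begin{itemize}
  \item[i)] If $\spf(\alpha)=0$, then $\M(\alpha)=r(\alpha)+1$.  The
    minimum is attained by a family of the form
    $\{\partial_{g_{x}}\}$.
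  \item[ii)] In general,
    $r(\alpha)\leq\M(\alpha)\leq\M(\alpha_{0})\leq r(\alpha)+1$.
  \end{itemize}
\end{thm}
\begin{proof}
  Proposition \ref{upper} gives $\M(\alpha)\leq r(\alpha)+1$, by a
  family of the stated form.  Suppose $\spf(\alpha)=0$, and let $\dx$
  represent $\alpha$ with multiplicity at most $n$.  An exhaustion
  satisfies $\mu_{0}<\mu_{n}$ everywhere, since equality would give an
  eigenvalue of multiplicity at least $n+1$.  Only
  $\mu_{1},\ldots,\mu_{n-1}$ can lie strictly between these two
  functions.  Proposition \ref{window} gives $r(\alpha)\leq n-1$,
  which proves (i).

  The first inequality in (ii) follows from Corollary \ref{kernel}.
  The classes $\alpha$ and $\alpha_{0}$ differ by a map into $U_{1}$.
  So if either is represented in $R_{r}$, the other is represented in
  $R_{r}U_{1}$.  Proposition \ref{upper} and (i) now give
  $\M(\alpha)\leq r(\alpha_{0})+1=\M(\alpha_{0})$ and
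  $\M(\alpha_{0})\leq r(\alpha)+1$.
\end{proof}

\begin{rmk}
  It is asked in \cite[Section 7]{DK} whether a number of functions in
  the exhaustion, depending only on the multiplicity bound $n$,
  suffices to decide if a family is trivial.  The proof shows that
  $\mu_{0},\ldots,\mu_{n}$ and their eigenspaces determine the class
  itself, since they determine the unitary
  $\exp\bigl(2\pi i\phi((D_{x}-\mu_{0})/(\mu_{n}-\mu_{0}))\bigr)$.
\end{rmk}

Recall that $H^{*}(U_{\infty},\Z)$ is an exterior algebra on the odd
Chern classes $x_{1},x_{3},x_{5},\ldots$, indexed here by degree.  We
write $x_{q}(\alpha)$ for their pull-backs to $X$.

\begin{cor}\label{genus}
  One has $\gamma(\alpha)\leq r(\alpha)+1$.  If $\spf(\alpha)=0$, then
  $\gamma(\alpha)\leq\M(\alpha)$, and every product of $\M(\alpha)$ of
  the classes $x_{q}(\alpha)$ is zero.
\end{cor}
\begin{proof}
  We use the covering argument of \cite{Muller}.  Let $g:X\to R_{r}$
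  and let $z_{0},\ldots,z_{r}$ be distinct points of
  $S^{1}\smallsetminus\{1\}$.  The open sets
  $\{x\ |\ z_{j}\notin\spec g_{x}\}$ cover $X$, and on each of them a
  branch of the logarithm contracts $g$.  The rest follows from
  Theorem \ref{main} and the relative cup product.
\end{proof}

\section{Families over complexes of given dimension}

We will use the cell structure of the Stiefel manifold $U_{N}/U_{1}$,
\cite[Chapter IV, Section 2]{SE}.  Identify this manifold with
$SU_{N}$ by $gU_{1}\mapsto g(\det g)^{-1}$.  There is one cell for
each sequence $N\geq i_{1}>\cdots>i_{l}\geq2$, $l\geq0$, and we call
$l$ its length.  This cell lies in the image of a product of $l$
copies of $R_{1}$, hence in $R_{l}U_{1}$.  Its dimension is
\begin{equation}\label{cells}
  \sum_{j=1}^{l}(2i_{j}-1)\ \geq\ 3+5+\cdots+(2l+1)=(l+1)^{2}-1.
\end{equation}
Equality holds only for the top cell of the subcomplex $SU_{l+1}$.

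\begin{thm}\label{dimension}
  Let $d=\dim X$ and $\alpha\in K^{1}(X)$.
  \begin{itemize}
  \item[i)] $\M(\alpha)\leq\lfloor\sqrt{d+1}\rfloor$.
  \item[ii)] Suppose $\spf(\alpha)=0$ and $d\leq n^{2}-1$, where
    $n\geq2$.  Then $\M(\alpha)=n$ if and only if
    $x_{3}(\alpha)x_{5}(\alpha)\cdots x_{2n-1}(\alpha)\neq0$ in
    $H^{n^{2}-1}(X,\Z)$.
  \item[iii)] For every $d$, equality holds in (i) for some $X$ and
    $\alpha$.
  \end{itemize}
\end{thm}
\begin{proof}
  Represent $\alpha_{0}$ by a cellular map $g:X\to SU_{N}$, with $N$
  large.  By \eqref{cells}, its image meets only cells with
  $l+1\leq\sqrt{d+1}$.  Proposition \ref{upper} and Theorem
  \ref{main}(ii) give (i).

  For (ii), put $\omega=x_{3}x_{5}\cdots x_{2n-1}$, a product of $n-1$
  classes.  If $g^{*}\omega\neq0$, then $\M(\alpha)=n$ by Corollary
  \ref{genus} and (i).  For the converse, let $W$ be the
  $(n^{2}-1)$-skeleton of $SU_{N}$ and let $W'$ be the complement in
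  $W$ of the open top cell of $SU_{n}$.  Then $W'$ is a simply
  connected subcomplex contained in $R_{n-2}U_{1}$.  By Proposition
  \ref{upper} and Corollary \ref{genus}, $\omega$ vanishes on $W'$.
  So $\omega|_{W}$ comes from an element of
  $H^{n^{2}-1}(W,W')\cong\Z$.  This element is a generator, because
  $\omega$ generates the top cohomology of $SU_{n}$.

  The pair $(W,W')$ is $(n^{2}-2)$-connected, and
  $\pi_{n^{2}-1}(W,W')\cong\Z$ by the Hurewicz theorem.  Since
  $d\leq n^{2}-1$, the only obstruction to deforming $g:X\to W$ into
  $W'$ is therefore $\pm g^{*}\omega$.  If it is zero, Proposition
  \ref{upper} gives $\M(\alpha)\leq n-1$.

  For (iii), let $n=\lfloor\sqrt{d+1}\rfloor$.  The case $n=1$ is
  trivial.  Otherwise the inclusion $SU_{n}\to U_{n}$ has minimal
  multiplicity $n$ by (ii), and the same holds after multiplying
  $SU_{n}$ by a cube of dimension $d+1-n^{2}$.
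\end{proof}

\begin{rmk}
  The number $n^{2}-1$ is the codimension of an $n$-fold eigenvalue
  found by von Neumann and Wigner, \cite{vNW}, and for manifolds (i)
  can also be deduced from their count by general position.  Note that
  the theorem determines $\M(\alpha)$ when $\spf(\alpha)=0$ and
  $d\leq8$.  It is $1$ if $\alpha=0$, it is $3$ if
  $x_{3}(\alpha)x_{5}(\alpha)\neq0$, and it is $2$ otherwise.
\end{rmk}

\section{Families over spheres}\label{sec:spheres}

Let $Y$ be a finite complex and let $E\subseteq Y\times\C^{N}$ be a
vector bundle of rank $k$, with projection $P_{E}$.  The formula
\begin{equation*}
  \beta_{E}(z,y)=I+(z-1)P_{E}(y)
\end{equation*}
defines a map from $\Sigma(Y_{+})=(S^{1}\times Y)/(\{1\}\times Y)$ to
$R_{k}$.  By Bott periodicity, $E\mapsto[\beta_{E}]$ extends to an
isomorphism $\beta:K^{0}(Y)\to K^{1}(\Sigma(Y_{+}))$.

On a suspension, classes can be added and inverted by concatenating
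and reversing based maps in the suspension coordinate.  These
operations preserve maps into $R_{r}$, and such maps can be made based
since $R_{r}$ is path connected.  Hence
\begin{equation}\label{max}
  r(\alpha\pm\alpha')\leq\max\{r(\alpha),r(\alpha')\}
  \qquad\text{on a suspension.}
\end{equation}
The following fact goes back to Toda, \cite{Toda}.

\begin{prop}\label{toda}
  Every class in $K^{1}(S^{2m+1})$, $m\geq0$, has rank at most $1$.
\end{prop}
\begin{proof}
  Let $Y=(S^{2})^{m}$.  The group $K^{0}(Y)$ is generated by line
  bundles, so by \eqref{max} every class on $\Sigma(Y_{+})$ has rank
  at most $1$.  The suspension of a product splits as a wedge, so the
  collapse $c:\Sigma(Y_{+})\to S^{2m+1}$ onto the top cell has a right
  homotopy inverse $s$.  Thus $\alpha=s^{*}(c^{*}\alpha)$ has rank at
  most $1$.
\end{proof}

Together with Theorem \ref{main}, this yields the following.

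\begin{thm}\label{spheres}
  If $m\geq1$, every non-zero $\alpha\in K^{1}(S^{2m+1})\cong\Z$ has
  $\M(\alpha)=2$.
\end{thm}

\begin{rmk}
  Since this contradicts \cite[Theorem 6.4]{DK}, we note a direct
  check on $S^{5}$.  A generator of $\pi_{5}(U_{\infty})$ is
  represented by a smooth map $g:S^{5}\to SU_{3}$.  The group $SU_{3}$
  has dimension $8$, so we may arrange that $g$ misses the three
  scalar matrices.  Then $\{\partial_{g_{x}}\}$ has multiplicity at
  most $2$, and its class has infinite order.
\end{rmk}

The last item of \cite[Section 7]{DK} predicts that a family with zero
spectral flow is rationally trivial under two conditions.  The first
is that a certain class in $H^{3}(X,\Z)$ vanishes.  The second is
that, for some $j$ and some $N>\dim X$, the eigenvalue $\mu_{j}(x)$
has multiplicity $N$ or $N+1$ for every $x$.  For $m\geq2$ the next
result is a counterexample.

\begin{prop}
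  Let $m\geq1$.  For all large $N$, a generator of $K^{1}(S^{2m+1})$
  is represented by a family in which one function of the exhaustion
  is identically zero and has multiplicity $N$ or $N+1$ at every
  point.
\end{prop}
\begin{proof}
  Represent the generator by $g:S^{2m+1}\to R_{1}$.  Write
  $\det g=e^{2\pi i\theta}$ with $\theta$ continuous, and choose an
  integer $B\geq\max|\theta|$.  For large $N>2B$, regard $g$ as a map
  into $U_{N+1}$.  The spectrum of $\partial_{g_{x}}$ consists of $N$
  copies of $\Z$ and one copy of $\theta(x)+\Z$.  It is therefore
  listed in order by
  \begin{equation*}
    \mu_{j}(x)=\min\{\lambda\ |\ \nu_{x}(\lambda)\geq j\},\qquad
    \nu_{x}(\lambda)=N\lfloor\lambda\rfloor
    +\lfloor\lambda-\theta(x)\rfloor .
  \end{equation*}
  These functions form an exhaustion, because
  $|\mu_{j}(x)-\mu_{j}(y)|\leq|\theta(x)-\theta(y)|$.  We have
  $\nu_{x}(0)\geq-B$, while $\nu_{x}(\lambda)\leq B-N<-B$ for
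  $\lambda<0$.  Hence $\mu_{-B}$ is identically zero.
\end{proof}

\section{Multiplicity and the Chern character}

We will now show that the inequality $\gamma(\alpha)\leq r(\alpha)+1$
becomes an equality for suitable multiples of $\alpha$.  The plan is
to write a multiple as a sum of classes of rank one, and to arrange
that few of the summands are different from $I$ at any one point.  The
covering device is due to Ostrand, \cite{Ostrand}; see \cite{Dran} for
its use in Lusternik--Schnirelmann theory.

\begin{prop}\label{ostrand}
  Let $f_{1},\ldots,f_{m}:X\to R_{1}$ be maps.  Suppose $X$ has an
  open cover $V_{0},\ldots,V_{c}$ such that every $f_{i}|_{V_{j}}$ is
  null-homotopic in $R_{1}$.  Then $r([f_{1}]+\cdots+[f_{m}])\leq c$.
\end{prop}
\begin{proof}
  Choose a partition of unity $\{\psi_{j}\}$ subordinate to the cover,
  and distinct primes $w_{ij}$, for $1\leq i\leq m$ and
  $0\leq j\leq c$.  Let $W_{i}$ be the set of points at which
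  $\max_{j}w_{ij}\psi_{j}$ is attained by only one $j$.  It is a
  disjoint union of open sets, each contained in some $V_{j}$.  Thus
  $f_{i}$ is null-homotopic on $W_{i}$.

  We claim that a point $x$ lies outside at most $c$ of the $W_{i}$.
  If $x\notin W_{i}$, then $w_{ij}\psi_{j}(x)=w_{il}\psi_{l}(x)>0$ for
  some $j\neq l$.  Record one such equation as an edge joining $j$ to
  $l$.  If this happens for $c+1$ values of $i$, we get $c+1$ edges on
  $c+1$ vertices, and hence a cycle, possibly of length two.
  Multiplying the equations around the cycle and cancelling the
  $\psi_{j}(x)$ equates the products of two disjoint non-empty sets of
  primes.  This proves the claim.

  By the Lebesgue number lemma we can subdivide $X$ so that each
  closed simplex is contained in all but at most $c$ of the $W_{i}$.
  Let $A_{i}$ be the union of the closed simplices contained in
  $W_{i}$.  By homotopy extension, deform $f_{i}$ within $R_{1}$ so
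  that it equals $I$ on $A_{i}$.  At each point at most $c$ of the
  $f_{i}$ now differ from $I$, so $f_{1}\cdots f_{m}$ maps into
  $R_{c}$.
\end{proof}

\begin{thm}\label{rational}
  Let $\alpha\in K^{1}(X)$.  Then
  $r(k\alpha)+1\geq\gamma_{\Q}(\alpha)$ for all $k\neq0$, and there is
  a $k_{0}\geq1$ such that equality holds whenever $k_{0}$ divides
  $k$.  In particular, if $\spf(\alpha)=0$, then
  \begin{equation*}
    \min_{k\geq1}\M(k\alpha)=\gamma_{\Q}(\alpha),
  \end{equation*}
  and the minimum is attained at every positive multiple of $k_{0}$.
\end{thm}
\begin{proof}
  Corollary \ref{genus} gives
  $\gamma_{\Q}(\alpha)\leq\gamma(k\alpha)\leq r(k\alpha)+1$.  Put
  $c=\gamma_{\Q}(\alpha)-1$.  After subdividing, choose subcomplexes
  $B_{0},\ldots,B_{c}$ whose interiors cover $X$ and on which
  $\ch(\alpha)$ vanishes.

  Let $q\leq\dim X$ be odd and let $\iota_{q}$ generate
  $H^{q}(S^{q},\Z)$.  The mapping telescope of self-maps of $S^{q}$ of
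  degrees $2,3,4,\ldots$ is the rational $q$-sphere, which is a
  $K(\Q,q)$ by Serre's finiteness theorem.  Its fundamental class
  restricts to $\iota_{q}/l!$ on the $l$-th sphere.  The component
  $\ch_{q}(\alpha)\in H^{q}(X,\Q)$ defines a map from $X$ to the
  telescope which is null-homotopic on each $B_{j}$.  By compactness,
  the map and the null-homotopies lie in a finite part of the
  telescope.  So for one large $l$, which we take to be the same for
  all $q$, there are maps $f_{q}:X\to S^{q}$, null-homotopic on each
  $B_{j}$, with $f_{q}^{*}\iota_{q}=l!\,\ch_{q}(\alpha)$.

  Let $b_{q}\in K^{1}(S^{q})$ satisfy $\ch(b_{q})=\iota_{q}$.  The
  class $l!\,\alpha-\sum_{q}f_{q}^{*}b_{q}$ has zero Chern character,
  so it has some finite order $e$.  Put $k_{0}=e\,l!$.  Then for every
  integer $s$,
  \begin{equation*}
    sk_{0}\alpha=\sum_{q}f_{q}^{*}(se\,b_{q}).
  \end{equation*}
  By Proposition \ref{toda}, $se\,b_{q}$ is represented by a map
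  $S^{q}\to R_{1}$.  Applying Proposition \ref{ostrand} to the
  composites of these maps with the $f_{q}$ gives
  $r(sk_{0}\alpha)\leq c$.  The last statement follows from Theorem
  \ref{main}.
\end{proof}

For spaces which are formal in the sense of rational homotopy theory,
a standard argument makes the answer explicit.

\begin{cor}
  Suppose $X$ is formal and $\spf(\alpha)=0$.  Let $\ell\geq0$ be the
  largest number of components of $\ch(\alpha)$ having a non-zero
  product.  Then $\M(k\alpha)=\ell+1$ for every non-zero multiple $k$
  of $k_{0}$.
\end{cor}
\begin{proof}
  The relative cup product gives $\gamma_{\Q}(\alpha)\geq\ell+1$.  Let
  $A$ be the rational exterior algebra on generators $v_{q}$ of odd
  degrees $3\leq q\leq\dim X$, modulo all products of $\ell+1$
  generators.  Let $Z$ be the simply connected rational space which
  has $A$, with zero differential, as a commutative model.  Since $X$
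  is formal, the homomorphism $A\to H^{*}(X,\Q)$ given by
  $v_{q}\mapsto\ch_{q}(\alpha)$ is induced by a map $X\to Z$.  All
  products of $\ell+1$ elements of positive degree vanish in the model
  $A$, so $Z$ has category at most $\ell$, \cite[Section 29]{FHT}.
  That is, it is covered by $\ell+1$ open sets which are contractible
  in $Z$.  The class $\ch(\alpha)$ vanishes on their preimages, so
  $\gamma_{\Q}(\alpha)\leq\ell+1$.
\end{proof}

\section{Families over suspensions}

Every class on the suspension of a connected complex has zero spectral
flow and genus at most $2$, so some multiple of it has minimal
multiplicity at most $2$.  In this section we show that no bound at
all holds for the class itself.  Prime powers play a similar role in
the work of Arone and Lesh on rank filtrations, \cite{AL}.

We use two results from stable homotopy theory, and write $\{A,B\}$
for the group of stable homotopy classes of maps.  The first is
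Miller's theorem, \cite{Miller}.  The filtration of $U_{N}$ by the
$R_{k}$ splits stably, so the inclusion $R_{k}\to U_{N}$ has a stable
left inverse.  Moreover, $R_{k}/R_{k-1}$ is the Thom space of the
bundle $\mathfrak{u}(E)$ of skew-adjoint endomorphisms of the
tautological bundle $E$ over $Gr_{k}(\C^{N})$.  Here $g$ corresponds
to the range $V$ of $g-I$ together with the Cayley transform
$(g+I)(g-I)^{-1}$ on $V$.

The second is the form of the Segal conjecture proved by May, Snaith
and Zelewski, \cite{MSZ}; see also \cite{Rag}.  Let $G$ be a finite
group and $\Pi$ a compact Lie group.  Let $A(G,\Pi)$ be the
Grothendieck group of $G$-equivariant principal $\Pi$-bundles over
finite $G$-sets.  It is free abelian on the conjugacy classes of pairs
$(Q,\sigma)$, where $Q\leq G$ and $\sigma:Q\to\Pi$ is a homomorphism;
this pair corresponds to a bundle over $G/Q$.  The Burnside ring of
$G$ acts by cartesian product, and we let $J$ be its augmentation
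ideal.  Sending $(Q,\sigma)$ to the transfer followed by $B\sigma$
gives the isomorphism in
\begin{equation}\label{segal}
  A(G,\Pi)^{\wedge}_{J}\cong\{BG_{+},B\Pi_{+}\},\qquad
  \{BG_{+},\Sigma^{j}(B\Pi_{+})\}=0\quad(j>0).
\end{equation}

Let $T_{k}$ be the Thom space of the bundle $\su(E)$ of traceless
skew-adjoint endomorphisms over $BU_{k}$, and let
$e:(BU_{k})_{+}\to T_{k}$ be the zero section.

\begin{prop}\label{euler}
  If $k>1$ is a power of a prime $p$, then the restriction of $e$ to
  $Gr_{k}(\C^{N})_{+}$ is stably essential for all large $N$.
\end{prop}
\begin{proof}
  Let $G\subseteq U_{k}$ be generated by the cyclic permutation matrix
  and the diagonal matrix with entries $e^{2\pi ij/k}$, $0\leq j<k$.
  It has order $k^{3}$, and the inclusion $\rho:G\to U_{k}$ is
  irreducible.  Let $\kappa:A(G,U_{k})\to\Z/p$ be the coefficient of
  $(G,\rho)$.  For a finite $G$-set $F$ we have
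  $\kappa(F\cdot a)=|F^{G}|\kappa(a)=|F|\kappa(a)$, since $G$ is a
  $p$-group.  So $\kappa$ vanishes on $J\cdot A(G,U_{k})$, and by
  \eqref{segal} it defines a homomorphism on
  $\{BG_{+},(BU_{k})_{+}\}$ with $\kappa(B\rho)=1$.  If
  $\Pi\subseteq U_{k}$ is a closed subgroup acting reducibly on
  $\C^{k}$, then no conjugate of $\rho$ maps into $\Pi$.  Hence, by
  \eqref{segal} for $\Pi$, the homomorphism $\kappa$ vanishes on the
  image of $\{BG_{+},B\Pi_{+}\}$.

  Suppose that $e\circ B\rho$ is stably null.  Let $S$ be the sphere
  bundle of $\su(E)$.  The cofibration
  $S_{+}\to(BU_{k})_{+}\to T_{k}$ shows that $B\rho$ lifts stably to
  $S_{+}$.  Now $S$ is the Borel construction on the unit sphere of
  $\su_{k}$.  That sphere is a finite $U_{k}$-CW complex, and its
  isotropy groups $\Pi$ act reducibly, being centralizers of
  non-scalar matrices.  Thus $S_{+}$ has a finite filtration whose
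  $j$-th quotient is a finite wedge of spaces $\Sigma^{j}(B\Pi_{+})$.
  By the vanishing statement in \eqref{segal}, the lift can be pushed
  down to the stage $j=0$.  Then $B\rho$ is a sum of classes coming
  from groups $\{BG_{+},B\Pi_{+}\}$ with $\Pi$ reducible.  This gives
  $\kappa(B\rho)=0$, a contradiction.

  It remains to pass to a finite complex.  Let $Y_{n}$ be the skeleta
  of a model of $BG$ of finite type.  The groups
  $\{\Sigma Y_{n},T_{k}\}$ are finitely generated.  The inclusion
  $Y_{n}\to Y_{n+1}$ is zero on reduced rational homology, so the
  restriction maps between these groups have finite image.  Adding a
  disjoint base point adds a constant summand to this inverse system.
  The Mittag-Leffler condition therefore holds, and Milnor's exact
  sequence shows that $e\circ B\rho$ is stably essential on some
  $(Y_{n})_{+}$.  The map $Y_{n}\to BU_{k}$ factors through
  $Gr_{k}(\C^{N})$ for all large $N$.
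\end{proof}

\begin{thm}\label{gap}
  Let $k>1$ be a prime power, let $Y=Gr_{k}(\C^{N})$, and let
  $\alpha\in K^{1}(\Sigma Y)$ be the class whose pull-back to
  $\Sigma(Y_{+})$ is $\beta([E]-k)$.  For all large $N$,
  \begin{equation*}
    \spf(\alpha)=0,\qquad\gamma(\alpha)=2,\qquad\M(\alpha)=k+1.
  \end{equation*}
\end{thm}
\begin{proof}
  The space $\Sigma Y$ is a simply connected suspension, so by Theorem
  \ref{main} it is enough to show $r(\alpha)=k$.  The map
  $\Sigma(Y_{+})\to\Sigma Y$ has a right homotopy inverse, so
  $r(\alpha)=r(\beta([E]-k))$.  By \eqref{max}, this is at most $k$,
  and if it were less than $k$ we would have $r([\beta_{E}])<k$.

  Suppose, then, that $\beta_{E}:\Sigma(Y_{+})\to R_{k}$ is homotopic
  in some $U_{N'}$ to a map $g$ into $R_{k-1}$.  We may take $g$ to be
  based, and also the homotopy, since $U_{N'}$ is a group.  By
  Miller's theorem, $\beta_{E}$ and $g$ are stably homotopic as maps
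  into $R_{k}$.  So the composite of $\beta_{E}$ with
  $R_{k}\to R_{k}/R_{k-1}$ is stably null.  The splitting
  $\mathfrak{u}(E)=i\R\oplus\su(E)$ includes $R_{k}/R_{k-1}$ in
  $\Sigma T_{k}$.  The Cayley transform of $\beta_{E}(z,y)$ is the
  scalar $(z+1)/(z-1)$, so the resulting map
  $\Sigma(Y_{+})\to\Sigma T_{k}$ is, up to sign, the suspension of
  $e|_{Y_{+}}$.  For large $N$ this contradicts Proposition
  \ref{euler}.
\end{proof}

\section{Families with non-zero spectral flow}

The formula $\M(\alpha)=r(\alpha)+1$ can fail at every rank $n\geq1$
when the spectral flow is not zero.  For the class of the identity map
of $U_{n}$, Proposition \ref{circle} gives $\M\leq n$, while
$x_{1}x_{3}\cdots x_{2n-1}\neq0$ gives $r\geq\gamma-1\geq n$.  Thus
$\M=r=n$.  We will show that the choice between the two possible
values can be an arithmetic question.

\begin{prop}\label{simple}
  Let $Y$ be a simply connected finite complex and let
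  $\xi\in K^{0}(Y)$ have virtual dimension $2$.  Let
  $\alpha\in K^{1}(S^{1}\times Y)$ be the pull-back of $\beta(\xi)$.
  Then $\M(\alpha)=1$ if and only if $\xi=[L_{1}]+[L_{2}]$ for some
  line bundles $L_{1}$ and $L_{2}$.
\end{prop}
\begin{proof}
  Given the line bundles, embed $E=L_{1}\oplus L_{2}$ in a trivial
  bundle.  Let $g_{(z,y)}$ act by $z$ on $L_{1}$, by $-z$ on $L_{2}$
  and by $1$ on $E^{\perp}$.  Then $[g]=\alpha$.  The restriction of
  $\partial_{g}$ to $L^{2}([0,1],E_{y})$ has simple spectrum.  By
  Kuiper's theorem these Hilbert spaces have a norm continuous
  trivialization, so the restrictions form a family.  The unitary
  \eqref{class} for $\partial_{g}$ is the identity on
  $L^{2}([0,1],E_{y}^{\perp})$.  Hence this family represents $\alpha$,
  by Propositions \ref{transplant} and \ref{circle}.

  Conversely, let a family with simple spectrum represent $\alpha$.
  Put $z=e^{2\pi it}$ and pull the family back to $[0,1]\times Y$.
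  There it has an exhaustion $\{\mu_{j}\}$, with norm continuous rank
  one eigenprojections $P_{j}$.  The spectral flow around the circle
  is $2$, so $\mu_{j}(1,y)=\mu_{j+2}(0,y)$ and
  $P_{j}(1,y)=P_{j+2}(0,y)$.

  Consider sequences of continuous real functions $c_{j}$ on
  $[0,1]\times Y$ such that $c_{j}(1,y)=c_{j+2}(0,y)$, with $c_{j}=0$
  for $j\ll0$ and $c_{j}=1$ for $j\gg0$.  Each defines a family of
  unitaries $I+\sum_{j}(e^{2\pi ic_{j}}-1)P_{j}$ on $S^{1}\times Y$.
  The conditions are convex, so all these families are homotopic.  The
  choice $c_{j}=\phi(\mu_{j})$ gives $\alpha$.  The choice $c_{j}=0$
  for $j\leq0$, $c_{1}=c_{2}=t$, and $c_{j}=1$ for $j\geq3$ gives
  \begin{equation*}
    I+(z-1)(P_{1}+P_{2})(t,y).
  \end{equation*}
  Replace $t$ by $st$ in the projections and let $s$ go from $1$ to
  $0$.  We find that $\alpha$ is the pull-back of
  $\beta([L_{1}]+[L_{2}])$, where $L_{j}$ is the range of
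  $P_{j}(0,\cdot)$.  Pull-back from $\Sigma(Y_{+})$ is injective,
  because $\{1\}\times Y$ is a retract of $S^{1}\times Y$.  Hence
  $\xi=[L_{1}]+[L_{2}]$.
\end{proof}

Now let $Y$ be obtained from a finite wedge of $2$-spheres by
attaching finitely many $4$-cells.  The virtual dimension and the
Chern classes $c_{1},c_{2}$ give a bijection from $K^{0}(Y)$ to
$\Z\times H^{2}(Y,\Z)\times H^{4}(Y,\Z)$.  For $b\in H^{4}(Y,\Z)$, let
$\xi_{b}$ correspond to $(2,0,-b)$, and let
$\alpha_{b}\in K^{1}(S^{1}\times Y)$ be the pull-back of
$\beta(\xi_{b})$.

\begin{thm}\label{squares}
  One has $r(\alpha_{b})=1$ for every $b$, and
  \begin{equation*}
    \M(\alpha_{b})=
    \begin{cases}
      1&\text{if }b=a^{2}\text{ for some }a\in H^{2}(Y,\Z),\\
      2&\text{otherwise.}
    \end{cases}
  \end{equation*}
  There is no algorithm which computes $\M(\alpha_{b})$ from $b$ and
  the homotopy classes of the attaching maps of $Y$.
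\end{thm}
\begin{proof}
  The class $\beta(\xi_{b}-2)$ comes from $\Sigma Y$, which is simply
  connected and has dimension at most $5$.  It has rank at most $1$ by
  Theorems \ref{main} and \ref{dimension}.  So $r(\alpha_{b})\leq1$ by
  \eqref{max}, with equality since $\spf(\alpha_{b})\neq0$.  Thus
  $\M(\alpha_{b})$ is $1$ or $2$.  The equation
  $\xi_{b}=[L_{1}]+[L_{2}]$ says that $a=c_{1}(L_{1})$ satisfies
  $c_{1}(L_{2})=-a$ and $a^{2}=b$.  The formula now follows from
  Proposition \ref{simple}.

  For the last statement we use a reduction of the kind found in
  \cite{CKMVW}.  The third homotopy group of a wedge of $2$-spheres is
  the group of symmetric integer matrices, and the matrix $A_{i}$ of
  the $i$-th attaching map gives the cup product on the $i$-th cell.
  So $a^{2}=b$ is an arbitrary system $a^{T}A_{i}a=b_{i}$ in integer
  unknowns.  Any Diophantine equation can be put in this form.  One
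  adds unknowns to get a system of degree at most two, makes the
  non-constant terms quadratic using an unknown $a_{0}$ with
  $a_{0}^{2}=1$, and doubles the equations.  Solvability of
  Diophantine equations is undecidable, by Matiyasevich's theorem,
  \cite{Mat}.
\end{proof}

For example, take $Y=\C P^{2}$ and let $b$ be $j$ times the square of
a generator of $H^{2}$.  Then $\alpha_{b}$ is represented by a family
with simple spectrum exactly when $j$ is a perfect square.

\section{Concluding remarks}

For zero spectral flow, the minimal multiplicity is given by a
compression problem in the unitary group, and up to multiples that
problem is solved by the genus of the Chern character.  The following
questions are not settled here.

\begin{itemize}
\item What is the minimal multiplicity of the class in Theorem
  \ref{gap} when $k$ is not a prime power?  Our argument does not
  apply, since no group of prime power order then has an irreducible
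  representation of dimension $k$.
\item Is $r(\alpha)$ computable?  Theorem \ref{squares} says nothing
  about this, as the rank is constant in those examples.
\item The integer $k_{0}$ in Theorem \ref{rational} was obtained by
  compactness.  Can it be bounded in terms of $\dim X$ when the
  cohomology of $X$ is torsion free?
\end{itemize}

\end{document}
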